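# Lamps determine the Poisson boundary of a wreath product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch and Silva proved that a finite-entropy random walk on $A\wr B$ with stabilizing lamps has Poisson boundary $A^B\times\partial B$, and asked whether the factor $\partial B$ can be dropped. We show that it can, under the non-degeneracy condition they identified. This follows from a criterion with no stabilization hypothesis: over a transient base, a $\mu$-boundary of the form $Z^B$ is the Poisson boundary if and only if a freeness condition holds. We use the criterion to describe the boundary for arbitrary finite-entropy measures with transient projection. We also show that no single topological model works for all these measures.

## 1. Introduction

Let $A,B$ be countable groups, $N=\bigoplus_BA$, and $G=A\wr B=N\rtimes B$, where $(x\cdot f)(b)=f(x^{-1}b)$. Let $\pi:G\to B$ be the projection. Let $g_n=(f_n,Y_n)$ be independent with law $\mu$, and put
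$$w_n=g_1\cdots g_n=(\varphi_n,X_n),\qquad \mu_B=\pi_*\mu .$$

All σ-fields are taken modulo null sets. The Poisson boundary corresponds to the shift-invariant σ-field, which equals the tail $\mathcal T=\bigcap_n\sigma(w_n,w_{n+1},\dots)$ [De, KV]. We say that a random variable *is the Poisson boundary* if it generates $\mathcal T$. We write $\partial B$ for the Poisson boundary of $(B,\mu_B)$. The lamps *stabilize* if almost surely each $\varphi_n(b)$ is eventually constant. The limit is then denoted $\varphi_\infty\in A^B$.

We use three conditions.

- **(H1)** $H(\mu)<\infty$.
- **(H2)** The walk $(X_n)$ is transient.
- **(H3)** The semigroup generated by $\operatorname{supp}\mu$ contains two distinct elements with the same projection to $B$.

Condition (H3) holds if $A$ is non-trivial and $\mu$ is non-degenerate, meaning that its support generates $G$ as a semigroup. If (H3) fails, then $w_n$ is a function of $X_n$ and the Poisson boundary is simply $\partial B$.

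### Previous results

Kaimanovich and Vershik [KV] proposed $\varphi_\infty$ as the Poisson boundary over $B=\mathbb Z^d$. Erschler [E11] proved this for $d\ge5$ under a third moment condition, and Lyons and Peres [LP] for $d\ge3$ under a second moment condition. Lyons and Peres also treated finite $A$ and finitely generated $B$, for generating measures of bounded lamp range satisfying (H1) and (H2).

The strongest results we know are due to Frisch and Silva [FS].

- If (H1) holds and the lamps stabilize, the Poisson boundary is $A^B\times\partial B$ with the hitting measure [FS, Theorem 1.3].
- If $A,B$ are finitely generated, $\mu$ has a **finite first moment**, and (H2) and (H3) hold, then $\varphi_\infty$ alone is the Poisson boundary [FS, Theorem 1.6]. Condition (H3) cannot be omitted [FS, Example 5.5].

They ask whether $\partial B$ can be dropped without a moment assumption [FS, Question 1.7]. They also note that without stabilization no candidate for the boundary is known, although the boundary is non-trivial for non-degenerate $\mu$ satisfying (H1)–(H3) [E04].

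### New results

Our first theorem answers their question.

**Theorem A.** *Assume (H1) and (H3), and that the lamps stabilize. Then $\varphi_\infty$ is the Poisson boundary.*

So in the main theorem of [FS], one of the two factors always suffices: $A^B$ if (H3) holds, and $\partial B$ otherwise. Finite entropy cannot be omitted. Indeed, Chawla and Frisch [CF] show that a randomized stopping time can strictly enlarge the boundary of simple random walk on $(\mathbb Z/2)\wr\mathbb Z^3$, and this operation preserves stabilization and the law of $\varphi_\infty$.

Theorem A is a special case of a criterion that assumes no convergence. Let $Z$ be a standard Borel space with a Borel action of $A$. Then $G$ acts on $Z^B$ by
$$((f,x)z)(b)=f(b)\,z(x^{-1}b).$$
A *lamp boundary* is a Borel function $\zeta=\zeta(g_1,g_2,\dots)\in Z^B$ such that almost surely
$$\zeta=w_n\zeta_n\quad\text{for all }n,\qquad\text{where }\zeta_n=\zeta(g_{n+1},g_{n+2},\dots).$$
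In other words, $Z^B$ with the law $\nu$ of $\zeta$ is a $\mu$-boundary. Note that $\zeta_n$ has law $\nu$ and is independent of $g_1,\dots,g_n$.

**Theorem B.** *Assume (H1)–(H3). A lamp boundary is the Poisson boundary if and only if the following holds.*

**(F)** *For every $m\ge1$ and all distinct $g,g'\in\operatorname{supp}\mu^{*m}$ with $\pi(g)=\pi(g')$, we have $gz\ne g'z$ for $\nu$-almost every $z$.*

Condition (F) holds if each non-trivial element of $N$ moves $\nu$-almost every point. In particular, it holds if $A$ acts freely on $Z$. Section 6 gives applications to lamps that do not stabilize.

Next we remove stabilization with nothing in its place. Call $c_n=\varphi_{n-1}^{-1}\varphi_n=X_{n-1}\cdot f_n$ the $n$-th *move*, and call it *$r$-large* if $|\operatorname{supp}c_n|>r$. Let $\psi^r_n$ be the ordered product of the $r$-large moves among $c_1,\dots,c_n$. For $b\in B$, let $L^r(b)$ be the finite or infinite ordered list of the $r$-large moves whose support contains $b$. The lists record neither times nor positions of the walker.

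**Theorem C.** *Assume (H1)–(H3). For every integer $r\ge0$, the renormalized configurations $\varphi_n(\psi_n^r)^{-1}$ stabilize to a limit $\rho^r\in A^B$. The σ-fields $\mathcal F_r=\sigma(\rho^r,L^r)$ decrease with $r$, and*
$$\mathcal T=\bigcap_{r\ge0}\mathcal F_r .$$

This description is a decreasing limit of explicit σ-fields, so it is less concrete than Theorem A. Our last result shows that it cannot be replaced by convergence in one fixed space.

**Theorem D.** *Let $G$ be any countable amenable group, and let $\iota$ be a map from $G$ to a separable metrizable space $K$. There is a symmetric, fully supported probability measure $\mu$ of finite entropy with the following property: if $\iota(sw_n)$ converges in law for every $s\in G$, then the limit law does not depend on $s$.*

On $(\mathbb Z/2)\wr\mathbb Z^3$, such a measure has non-trivial Poisson boundary. Hence no separable metrizable bordification of this group realizes the Poisson boundary, through the hitting measure, for all finite-entropy measures. A non-realizability theorem of this kind is proved in [CF] when infinite entropy is allowed. For hyperbolic groups, in contrast, the Gromov boundary works for all generating measures of finite entropy [CFFT].

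We do not treat recurrent base walks.

### Method and credit

The main new step is in Section 4. Without moment assumptions, the support of $\varphi_\infty$ may be too large to locate the walker. We use instead the sites near which $\zeta$ *cannot be predicted from the rest of $\zeta$*. The walker is usually at such a site. When the base walk has positive entropy, a finite set $W$ contains on average only $O(\log|W|)$ such sites. The quantity behind this bound is known in information theory as erasure entropy [VW].

Section 3 adapts Erschler's switching argument [E04]; see also [EF, GKS]. Section 5 uses the coarse trajectory and bad blocks of [FS], which are related to the pin-down method of [CFFT], and replaces stabilization by a conditional zero–one law. Section 8 adds a sampling step to the construction of Liouville measures in [KV, R].

## 2. Preliminaries

For countable-valued variables $U$ of finite entropy, we use the chain rule and monotonicity of conditional entropy. We also use that $H(U\mid\mathcal G_i)\downarrow H(U\mid\bigvee_i\mathcal G_i)$ for increasing σ-fields. If $U'$ is a function of $U$ and $\mathcal G\subset\mathcal G'$, the chain rule gives
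$$H(U'\mid\mathcal G)-H(U'\mid\mathcal G')\le H(U\mid\mathcal G)-H(U\mid\mathcal G').\tag{1}$$

We cite two theorems. Both hold for every finite-entropy measure on a countable group.

**Shannon theorem** [De, KV]. *The limit $h=\lim H(w_n)/n=\inf H(w_n)/n$ exists, and $-\frac1n\log\mu^{*n}(w_n)\to h$ almost surely and in $L^1$.*

**Kaimanovich's criterion** ([K, Theorem 4.6], in the form [FS, Theorem 2.4]). *A $\mu$-boundary $\zeta$ is the Poisson boundary if and only if $H(w_n\mid\zeta)=o(n)$.*

Write $h_B=\lim H(X_n)/n$. Let $\check X_n$ be the walk on $B$ with increments distributed as $Y_1^{-1}$. It has asymptotic entropy $h_B$, and it is transient under (H2). For finite $V\subset B$, put
$$\operatorname{esc}(V,T)=\mathbb P(\check X_i\notin VV^{-1}\text{ for all }i\ge T).$$
Under (H2), $\operatorname{esc}(V,T)\to1$ as $T\to\infty$. Since $(X_n^{-1}X_{n-i})_{0\le i\le n}$ has the law of $(\check X_i)_{0\le i\le n}$, we have
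$$\mathbb P(X_nV\cap X_iV=\emptyset\text{ for all }0\le i\le n-T)\ge\operatorname{esc}(V,T).\tag{2}$$

**Lemma 1.** *Under (H2) and (H3), some $\operatorname{supp}\mu^{*m}$ contains two distinct elements with the same projection.*

*Proof.* Let $\Sigma$ be the semigroup generated by $\operatorname{supp}\mu$, and let $u\ne v$ in $\Sigma$ have the same projection. For $s\in\Sigma$, the elements $usv$ and $vsu$ have the same projection and lie in a common $\operatorname{supp}\mu^{*m}$.

If they are equal, then $s(vu^{-1})s^{-1}=u^{-1}v$. Both $vu^{-1}$ and $u^{-1}v$ are non-trivial elements of $N$, and conjugation by $s$ translates supports by $\pi(s)$. So equality is possible for only finitely many values of $\pi(s)$. By transience, $\pi(\Sigma)$ is infinite. ∎

## 3. Freeness is necessary

**Lemma 2.** *Assume (H1) and (H2). If a lamp boundary $\zeta$ fails (F), then $\limsup_n H(w_n\mid\zeta,X_n)/n>0$.*

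*Proof.* Take distinct $g=(f,x)$ and $g'=(f',x)$ in $\operatorname{supp}\mu^{*m}$ such that $S=\{z:gz=g'z\}$ has $\nu(S)>0$. Let $\Delta=\{b:f(b)\ne f'(b)\}$ and $\gamma_j=w_{(j-1)m}^{-1}w_{jm}$.

Call $j$ *ambiguous* if $\gamma_j\in\{g,g'\}$ and $\zeta_{jm}\in S$. This event has a fixed probability $p>0$ and is independent of $\gamma_1,\dots,\gamma_{j-1}$.

Fix $k$. Let $\mathcal A$ be generated by $\zeta_{km}$, the set of ambiguous $j\le k$, and the values $\gamma_j$ at the other indices $j\le k$. Exchanging $g$ and $g'$ at an ambiguous index changes none of the variables $X_{im}$ and $\zeta_{im}=\gamma_{i+1}\cdots\gamma_k\zeta_{km}$, for $0\le i\le k$. So the exchange preserves the set of ambiguous indices, and these variables are $\mathcal A$-measurable. It follows that, given $\mathcal A$, the ambiguous $\gamma_j$ are independent and take the values $g,g'$ with probabilities proportional to their $\mu^{*m}$-masses. Let $c>0$ be the entropy of this two-point law.

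Choose $\ell$ with $\operatorname{esc}(\Delta,\ell m)\ge1/2$. Call a positive multiple $j$ of $\ell$ *fresh* if $X_{(j-1)m}\Delta$ is disjoint from $X_{(i-1)m}\Delta$ for every smaller positive multiple $i$ of $\ell$. By (2) and independence, each multiple of $\ell$ is fresh and ambiguous with probability at least $p/2$.

Condition on $\mathcal A$ and on all non-fresh $\gamma_j$ with $j\le k$. Then $w_{km}$ determines each fresh ambiguous $\gamma_j$. Indeed, for $b\in X_{(j-1)m}\Delta$, the value $\varphi_{km}(b)$ is a product of $k$ factors, one from each block. All factors but the $j$-th are known, and the $j$-th distinguishes $g$ from $g'$. Hence
$$H(w_{km}\mid\zeta,X_{km})\ge \tfrac12cp\lfloor k/\ell\rfloor.\qquad∎$$

**Lemma 3.** *Under (H1)–(H3),*
$$\delta_m:=\sum_{x\in B}\ \max_{\pi(g)=x}\mu^{*m}(g)\longrightarrow0 .$$

*Proof.* By Lemma 1, the one-point lamp boundary fails (F). Since $H(w_n\mid X_n)=H(w_n)-H(X_n)$, Lemma 2 gives $h>h_B$. By the Shannon theorem, $\mu^{*m}(w_m)/\mu_B^{*m}(X_m)\to0$ almost surely. Finally, for every $\varepsilon>0$,
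$$\delta_m\le\varepsilon+\mathbb P\big(\mu^{*m}(w_m)>\varepsilon\mu_B^{*m}(X_m)\big).\qquad∎$$

## 4. The lamp boundary locates the walker

Write $z[V]$ for the restriction of $z\in Z^B$ to $V\subset B$. For a map $\kappa$ defined on $Z$, write $\kappa z[V]=(\kappa(z(b)))_{b\in V}$.

**Lemma 4.** *Assume (H1) and $h_B>0$. There is a constant $C=C(\mu)$ such that, for every lamp boundary $\zeta$, every finite non-empty $V\subset B$ and every finite-valued Borel map $\kappa$ on $Z$,*
$$H\big(\kappa\zeta[V]\ \big|\ \zeta[B\setminus V]\big)\le C(1+\log|V|).$$

*Proof.* By the Shannon theorem there is $n_0$ such that, with probability at least $3/4$, for all $i\ge n_0$ the point $\check X_i$ has mass at most $\exp(-h_Bi/2)$ under its own law. Thus for $T\ge n_0$,
$$\operatorname{esc}(V,T)\ge\frac34-|V|^2\sum_{i\ge T}\exp(-h_Bi/2).$$
So we can choose $T\le C'(1+\log|V|)$ with $\operatorname{esc}(V,T)\ge1/2$, where $C'$ depends only on $\mu$.

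Put $\Gamma_j=(g_{(j-1)T+1},\dots,g_{jT})$ and $U_j=\kappa\zeta_{jT}[V]$. We estimate
$$M_k=H(U_0,\Gamma_1,U_1,\Gamma_2,\dots,U_{k-1},\Gamma_k)$$
in two ways.

The variable $U_0$ is a finite-valued function of the increments, so $H(U_0\mid\Gamma_1,\dots,\Gamma_i)\to0$ as $i\to\infty$. By stationarity,
$$M_k\le kTH(\mu)+\sum_{j=0}^{k-1}H(U_j\mid\Gamma_{j+1},\dots,\Gamma_k)=kTH(\mu)+o(k).$$

On the other hand, the chain rule gives
$$M_k\ge\sum_{j=0}^{k-1}H(U_j\mid\Gamma_1,\dots,\Gamma_j,U_0,\dots,U_{j-1}).$$
Fix the values of $\Gamma_1,\dots,\Gamma_j$. The conditional law of $\zeta_{jT}$ is still $\nu$. For $i<j$ we have $\zeta_{iT}=w_{iT}^{-1}w_{jT}\zeta_{jT}$, so $U_i$ is a function of $\zeta_{jT}[X_{jT}^{-1}X_{iT}V]$.

By (2), with probability at least $1/2$ the fixed values make all the sets $X_{jT}^{-1}X_{iT}V$, $i<j$, disjoint from $V$. In that case $U_0,\dots,U_{j-1}$ are functions of $\zeta_{jT}[B\setminus V]$. Hence each term of the last sum is at least $\frac12H(\kappa\zeta[V]\mid\zeta[B\setminus V])$.

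Divide by $k$ and let $k\to\infty$. This gives $H(\kappa\zeta[V]\mid\zeta[B\setminus V])\le2TH(\mu)$. ∎

**Proposition 5.** *Assume (H1)–(H3), and let $\zeta$ satisfy (F). Then $H(X_n\mid\zeta)=o(n)$.*

*Proof.* If $h_B=0$ there is nothing to prove, so let $h_B>0$. Fix $\varepsilon>0$. By Lemma 3, choose $m$ with $\delta_m\le\varepsilon$. Then choose a finite non-empty $D\subset B$ with $\mathbb P(\operatorname{supp}\varphi_m\not\subset D)\le\varepsilon$.

For each $y\in B$, fix a regular conditional distribution of $\zeta[yD]$ given $\zeta[B\setminus yD]$. For $z\in Z^B$, let $p_y(z)$ be the mass that this distribution, evaluated at $z[B\setminus yD]$, gives to the point $z[yD]$.

Take finite-valued Borel maps $\kappa_l$ on $Z$ whose partitions refine one another and separate points. Let $p_{y,l}(z)$ be the conditional mass of the set of patterns with the same $\kappa_l$-image as $z[yD]$. Then $p_{y,l}\downarrow p_y$, so $p_y$ is Borel. Define the $\zeta$-measurable set
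$$Q=\{y\in B:\ p_y(\zeta)\le1/2\}.$$

*Step 1: $\mathbb P(X_n\notin Q)\le2\varepsilon$ for every $n$.*

Write $\zeta=w_n\gamma\zeta_{n+m}$. The three factors are independent, and $\gamma$ has law $\mu^{*m}$. Fix $w_n=w$ and put $y=\pi(w)$. Fix also $\zeta_{n+m}=z$ in the conull set on which all the inequalities in (F) hold.

For a given $x\in B$, consider the elements $\gamma=(f,x)\in\operatorname{supp}\mu^{*m}$ with $\operatorname{supp}f\subset D$. The configurations $w\gamma z$ agree outside $yD$, and they are pairwise distinct by (F). So at most one of them has $p_y>1/2$. Summing over $x$ gives
$$\mathbb P(X_n\notin Q)\le\mathbb P(\operatorname{supp}\varphi_m\not\subset D)+\delta_m\le2\varepsilon .$$

*Step 2: for every finite non-empty $W\subset B$,*
$$\mathbb E|Q\cap W|\le\frac{C|D|^2}{\log2}\big(1+\log(|W||D|)\big).\tag{3}$$

A set $yD$ meets $y'D$ only if $y'\in yDD^{-1}$. Greedy colouring therefore splits $W$ into at most $|D|^2$ classes, in each of which the sets $yD$ are pairwise disjoint. For one class $W'$, the chain rule and monotonicity give
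$$\begin{aligned}\sum_{y\in W'}\mathbb E[-\log p_{y,l}(\zeta)]&=\sum_{y\in W'}H\big(\kappa_l\zeta[yD]\ \big|\ \zeta[B\setminus yD]\big)\\&\le H\big(\kappa_l\zeta[W'D]\ \big|\ \zeta[B\setminus W'D]\big).\end{aligned}$$
By Lemma 4 this is at most $C(1+\log(|W||D|))$. By monotone convergence, the same bound holds with $p_y$ in place of $p_{y,l}$. Since $-\log p_y(\zeta)\ge\log2$ for $y\in Q$, we obtain (3).

*Step 3: conclusion.*

Let $W_n=\{x:\mu_B^{*n}(x)\ge\exp(-(h_B+1)n)\}$ and $Q_n=Q\cap W_n$. Then $|W_n|\le\exp((h_B+1)n)$, and $\mathbb P(X_n\in W_n)\to1$ by the Shannon theorem. Steps 1 and 2 give
$$\limsup_n\mathbb P(X_n\notin Q_n)\le2\varepsilon,\qquad\mathbb E|Q_n|=O(n).$$
The function
$$q(x)=\frac12\mu_B^{*n}(x)+\frac{\mathbf 1_{Q_n}(x)}{2(1+|Q_n|)}$$
is a $\zeta$-measurable sub-probability on $B$. By the inequalities of Gibbs and Jensen,
$$\begin{aligned}H(X_n\mid\zeta)&\le\mathbb E[-\log q(X_n)]\\&\le\log2+\log(1+\mathbb E|Q_n|)+\mathbb E\big[-\log\mu_B^{*n}(X_n)\,\mathbf 1_{X_n\notin Q_n}\big].\end{aligned}$$
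By $L^1$ convergence in the Shannon theorem, the right side is at most $2\varepsilon h_Bn+o(n)$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 5. Recovering the lamps at time $n$

**Proposition 6.** *Assume (H1) and (H2), and let $\zeta$ satisfy (F). Then $H(w_n\mid\zeta,X_n)=o(n)$.*

*Proof.* Fix $t\ge1$. Put $x_j=X_{jt}$ and $\gamma_j=w_{(j-1)t}^{-1}w_{jt}$, and let $F_j\in N$ be the lamp part of $\gamma_j$.

For a finite non-empty $E\subset G$, let $\gamma_j^*$ equal $\gamma_j$ if $\gamma_j\notin E$, and a fixed symbol $\star$ otherwise. Since $H(\gamma_1)<\infty$, we can choose $E$ with $H(\gamma_1^*)\le1$. Put
$$\beta_j=(\pi(\gamma_j),\gamma_j^*),\qquad\beta=(\beta_j)_{j\ge1},\qquad R=\bigcup_{(f,x)\in E}\operatorname{supp}f .$$
Write $\beta_{\le k}=(\beta_1,\dots,\beta_k)$, and similarly $\gamma_{\le k}$. Since $\beta_{\le k}$ determines $x_k$,
$$H(\beta_{\le k}\mid x_k)=kH(\beta_1)-H(X_{kt})\le k\big(H(X_t)+1-th_B\big).\tag{4}$$

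*Step 1: revealing the rest of $\beta$ costs $o(k)$.*

Let $\alpha_i=H(\gamma_1\mid\zeta,\beta_{\le i})$. Then $\alpha_i\downarrow\alpha_\infty=H(\gamma_1\mid\zeta,\beta)$. Given $\gamma_{\le j-1}$, knowing $\zeta$ is equivalent to knowing $\zeta_{(j-1)t}$. By independence and stationarity, for $j\le k$,
$$H(\gamma_j\mid\gamma_{\le j-1},\zeta,\beta_{\le k})=\alpha_{k-j+1},\qquad H(\gamma_j\mid\gamma_{\le j-1},\zeta,\beta)=\alpha_\infty .$$
Sum over $j$, and apply (1) with $U=\gamma_{\le k}$ and $U'=w_{kt}$. This gives
$$H(w_{kt}\mid\zeta,\beta_{\le k})-H(w_{kt}\mid\zeta,\beta)\le\sum_{i=1}^k(\alpha_i-\alpha_\infty)=o(k).\tag{5}$$

*Step 2: a conditional zero–one law.* We claim that
$$\bigcap_l\sigma(\beta,g_{lt+1},g_{lt+2},\dots)=\sigma(\beta).\tag{6}$$
Given $\beta$, the increments up to time $lt$ are independent of the later ones. So a bounded $U$ measurable for the left side satisfies $\mathbb E[U\mid\beta,g_1,\dots,g_{lt}]=\mathbb E[U\mid\beta]$ for every $l$. Letting $l\to\infty$ gives $U=\mathbb E[U\mid\beta]$.

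*Step 3: decoding.* Define the $\beta$-measurable sets
$$\Lambda=\bigcup_{j>k}x_{j-1}R,\qquad J=\{1\le j\le k:\ x_{j-1}R\cap\Lambda\ne\emptyset\}.$$
We claim that $\zeta$, $\beta$ and $(\gamma_j)_{j\in J}$ determine $w_{kt}$ almost surely.

For $b\in B$, put $a_j(b)=F_j(x_{j-1}^{-1}b)$ and $\chi_j(b)=\zeta_{jt}(x_j^{-1}b)$. Then
$$\chi_0=\zeta,\qquad\chi_{j-1}(b)=a_j(b)\chi_j(b).$$
If $b\notin x_{j-1}R$, then $\beta$ determines $a_j(b)$. Indeed, either $\gamma_j$ is recorded in $\beta_j$, or $\gamma_j\in E$ and $a_j(b)$ is the identity. We now recover $\chi_k(b)$ in two cases.

- On the event $\{b\notin\Lambda\}$, we have $\chi_k(b)=a_{k+1}(b)\cdots a_l(b)\chi_l(b)$ for all $l>k$, and $\beta$ determines these factors $a_j(b)$. Also $\chi_l(b)$ is a function of $\beta$ and the increments after time $lt$. By (6), $\chi_k(b)$ agrees on this event with a function of $\beta$.
- On the event $\{b\in\Lambda\}$, each $j\le k$ either lies in $J$ or satisfies $b\notin x_{j-1}R$. So $a_1(b),\dots,a_k(b)$ are known, and hence so is $\chi_k(b)=(a_1(b)\cdots a_k(b))^{-1}\zeta(b)$.

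Thus $\chi_k$ is determined, and therefore so is $\zeta_{kt}$. By (F), $w_{kt}$ is almost surely the only $g\in\operatorname{supp}\mu^{*kt}$ with $\pi(g)=x_k$ and $g\zeta_{kt}=\zeta$. This proves the claim.

By transience,
$$\mathbb P(j\in J)=\mathbb P(X_{it}\in RR^{-1}\text{ for some }i\ge k-j+1)$$
tends to $0$ as $k-j\to\infty$. So $\mathbb E|J|=o(k)$. Given $\beta$, each $\gamma_j$ has at most $|E|$ possible values. Therefore
$$H(w_{kt}\mid\zeta,\beta)\le\mathbb E|J|\,\log|E|=o(k).\tag{7}$$

*Step 4: conclusion.* Combining (4), (5) and (7),
$$H(w_{kt}\mid\zeta,X_{kt})\le k\big(H(X_t)+1-th_B\big)+o(k).$$
For $kt\le n<(k+1)t$, revealing the last $n-kt$ increments gives
$$H(w_n\mid\zeta,X_n)\le H(w_{kt}\mid\zeta,X_{kt})+tH(\mu).$$
Hence
$$\limsup_n\frac{H(w_n\mid\zeta,X_n)}n\le\frac{H(X_t)+1}t-h_B .$$
The right side tends to $0$ as $t\to\infty$. ∎

## 6. Proofs of Theorems A and B, and applications

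**Proof of Theorem B.** If (F) holds, Propositions 5 and 6 give
$$H(w_n\mid\zeta)=H(X_n\mid\zeta)+H(w_n\mid\zeta,X_n)=o(n).$$
If (F) fails, Lemma 2 shows that $H(w_n\mid\zeta)$ is not $o(n)$. Kaimanovich's criterion completes the proof. ∎

**Proof of Theorem A.** By (H3), there are $(f,x)\in\operatorname{supp}\mu$ and $b\in B$ with $f(b)\neq e$. If the base walk were recurrent, it would use this increment from the origin infinitely often, and the lamp at $b$ would not stabilize. So (H2) holds. Now $\varphi_\infty$ is a lamp boundary with $Z=A$, on which $A$ acts freely. Apply Theorem B. ∎

Through the Magnus embedding [FS, Section 6], Theorem A also applies to the groups $F_d/[M,M]$ with $M\lhd F_d$, including free solvable groups. If the flows stabilize, (H1) holds, and (H3) holds for the projection to $F_d/M$, then the limit flow alone is the Poisson boundary.

The next two corollaries do not assume stabilization.

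**Corollary 7.** *Assume (H1)–(H3), and let $A$ be a subgroup of a Polish group $\bar A$. If each $\varphi_n(b)$ converges in probability in $\bar A$, then the limit in $\bar A^B$ is the Poisson boundary.*

*Proof.* The limit is a lamp boundary, and $A$ acts freely on $\bar A$ by left multiplication. ∎

**Example.** Let $A=\mathbb Z$, and let $B$ be $\mathbb Z^3$ or the free group of rank two. Let $B_k$ be the ball of radius $2^k$ in $B$, and let $\mu_0$ be uniform on the standard symmetric generating set of $G$. Put
$$\mu=\tfrac12\mu_0+\tfrac12\sum_{k\ge1}2^{-k}\delta_{(2^k\mathbf 1_{B_k},\,e)} .$$
Conditions (H1)–(H3) hold. With probability at least $1/(2n)$, step $n$ uses a term with $2^k\ge n$, and such a step changes the lamp at the origin. By Borel–Cantelli, the lamps do not stabilize. Modulo each $2^j$ they have bounded range, so they stabilize by transience. Hence they converge 2-adically, and the configuration of 2-adic limits is the Poisson boundary.

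**Corollary 8.** *Let $p$ be prime, $d\ge3$, and let $\mu$ be a non-degenerate finite-entropy measure on $G=(\mathbb Z/p)\wr\mathbb Z^d$. Let $u(f,x)$ be a non-constant bounded harmonic function that depends only on $x$ and on the values of $f$ in a fixed finite set $D$. Then the variables $\lim_nu(gw_n)$, $g\in G$, generate the whole Poisson boundary.*

*Proof.* Conditions (H1)–(H3) hold. Bounded harmonic functions on $\mathbb Z^d$ are constant, by the Choquet–Deny theorem. So every left $N$-invariant bounded harmonic function on $G$ is constant. In particular $D\neq\emptyset$.

Regard $A'=(\mathbb Z/p)^D$ as a subgroup of $N$, and $N$ and $B=\mathbb Z^d$ as subgroups of $G$. Embed $G$ in $A'\wr B$ by $(f,x)\mapsto(\hat f,x)$, where $\hat f(b)=(f(b+y))_{y\in D}$. Let $A'$ act on $Z=\mathbb R^{A'}$ by $(cz)(a)=z(a+c)$. Define $\Theta:G\to Z^B$ by
$$\Theta(g)(b)(a)=u(ab^{-1}g).$$
The hypothesis on $u$ gives $\Theta(gg')=g\Theta(g')$. By martingale convergence, $\zeta=\lim\Theta(w_n)$ is a lamp boundary, and $\mathbb E[g\zeta]=\Theta(g)$ coordinatewise. It remains to check (F).

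Suppose that the fixed set $S\subset Z^B$ of some $f\in N$ has $\nu(S)>0$. Since $N$ is abelian, $S$ is $N$-invariant. So the harmonic function $v(g)=\mathbb P(g\zeta\in S)$ is constant. As $v(w_n)\to\mathbf 1_{\zeta\in S}$, the constant is $1$. Taking expectations in $fg\zeta=g\zeta$ gives $\Theta(fg)=\Theta(g)$ for all $g$. Hence every $\hat f(b)$ lies in the subspace
$$\{c\in A':u(cg)=u(g)\text{ for all }g\in G\}.$$
This subspace is proper, because $u$ is not $N$-invariant. So there is a non-zero vector $(\ell_y)_{y\in D}$ with $\sum_y\ell_yf(b+y)=0$ for all $b$. The ring $\mathbb F_p[\mathbb Z^d]$ has no zero divisors, so $f=0$. Theorem B applies. ∎

## 7. Proof of Theorem C

*Stabilization and monotonicity.* The Green function $\operatorname{Gr}(x)=\sum_{n\ge0}\mathbb P(X_n=x)$ satisfies $\operatorname{Gr}(x)\le\operatorname{Gr}(e)<\infty$. The expected number of moves whose support contains $b$ and has size at most $s$ is
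$$\mathbb E\Big[\mathbf 1_{|\operatorname{supp}f_1|\le s}\sum_{y\in\operatorname{supp}f_1}\operatorname{Gr}(by^{-1})\Big]\le s\operatorname{Gr}(e)<\infty.\tag{8}$$
So from some time on, every move that changes the lamp at $b$ is $r$-large. After that time, $\varphi_n(b)$ and $\psi^r_n(b)$ are multiplied on the right by the same elements. Thus $\varphi_n(b)\psi_n^r(b)^{-1}$ stabilizes.

For $s>r$, the list $L^r(b)$ determines both $L^s(b)$ and $\lim_n\psi_n^r(b)\psi_n^s(b)^{-1}=\rho^r(b)^{-1}\rho^s(b)$. Hence $\mathcal F_s\subset\mathcal F_r$.

*The inclusion $\mathcal T\subset\mathcal F_r$.* We realize $(\rho^r,L^r)$ as a lamp boundary of a larger wreath product.

Let $\Phi$ be the free group on letters $\mathsf t_c$, $c\in N$. Let $\theta:\Phi\to A$ be the homomorphism with $\theta(\mathsf t_c)=c(e)$. Put $\tilde A=A\times\Phi$. For $f\in N$, define $\tilde f\in\bigoplus_B\tilde A$ by
$$\tilde f(b)=\begin{cases}(f(b),\mathsf t_{b^{-1}\cdot f})&\text{if }|\operatorname{supp}f|>r\text{ and }b\in\operatorname{supp}f,\\(f(b),e)&\text{otherwise.}\end{cases}$$
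The map $f\mapsto\tilde f$ is injective and commutes with translations.

Let $\tilde w_n$ be the walk on $\tilde A\wr B$ with increments $(\tilde f_n,Y_n)$. It projects onto $w_n$. It has the same step entropy and the same base walk, and it inherits (H3). Its lamp at $b$ is $(\varphi_n(b),\omega_n(b))$. Here $\omega_n(b)$ is the positive word whose letters are $\mathsf t_{b^{-1}\cdot c}$, for the entries $c$ of $L^r(b)$ that occur by time $n$. Note that $\theta(\omega_n(b))=\psi_n^r(b)$.

Let $\bar\Phi$ be the Polish space of finite and infinite reduced words, with letterwise convergence. The group $\tilde A$ acts by homeomorphisms on $Z=A\times\bar\Phi$ through
$$(a,u)(a',\omega)=(aa'\theta(u)^{-1},\,u\omega).$$
Let $z_0\in Z^B$ be the constant configuration $(e,e)$. Then
$$(\tilde w_nz_0)(b)=\big(\varphi_n(b)\psi_n^r(b)^{-1},\omega_n(b)\big)\longrightarrow\zeta(b):=\big(\rho^r(b),\omega_\infty(b)\big),$$
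where $\omega_\infty(b)$ encodes $L^r(b)$. So $\zeta$ is a lamp boundary for $(\tilde w_n)$, and $\sigma(\zeta)=\mathcal F_r$.

A non-trivial element of a free group fixes no finite word, and the infinite words it fixes are eventually periodic. By (8), an infinite list $L^r(b)$ contains moves of unbounded size, so it is not eventually periodic. Hence almost surely every $\zeta(b)$ has trivial stabilizer in $\tilde A$, and (F) holds. By Theorem B, $\mathcal F_r$ is the tail σ-field of $(\tilde w_n)$, which contains $\mathcal T$.

*The inclusion $\bigcap_r\mathcal F_r\subset\mathcal T$.* Let $U$ be bounded, with $U=u_r(\rho^r,L^r)$ almost surely for each $r$, where $u_r$ is Borel. Fix $n$. Define $(\rho^{r,n},L^{r,n})$ in the same way as $(\rho^r,L^r)$, but declare the first $n$ moves not to be large. This pair is a function of $(w_n,w_{n+1},\dots)$.

It equals $(\rho^r,L^r)$ unless one of the first $n$ moves is $r$-large, and the probability of that event tends to $0$ as $r\to\infty$. So $u_r(\rho^{r,n},L^{r,n})\to U$ in probability. Thus $U$ is $\sigma(w_n,w_{n+1},\dots)$-measurable for every $n$. ∎

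## 8. Proof of Theorem D

Enumerate $G$ as $s_1=e,s_2,\dots$, allowing repetitions. Choose continuous functions $\phi_l:K\to[0,1]$, $l\ge1$, whose integrals determine Borel probability measures on $K$. Let $\|\cdot\|$ denote total variation distance, normalized to be at most $1$.

For $k\ge0$, put $p_k=c2^{-k^2}$, with $c$ chosen so that $\sum_kp_k=1$. Put $P_k=p_0+\dots+p_k$ and $n_k=2^{k^2+k}$. Then
$$n_kp_k\to\infty,\qquad n_k(1-P_k)\to0.\tag{9}$$
We construct $\mu=\sum_kp_k\lambda_k$ inductively, writing $\mu_k=P_k^{-1}\sum_{j\le k}p_j\lambda_j$. Let $\lambda_0$ be any symmetric, fully supported probability measure of finite entropy.

Suppose that $\mu_{k-1}$ is defined. Put $n=n_k$ and $q=p_k/P_k$. For a probability measure $\lambda$, put $m_\lambda=(1-q)\mu_{k-1}+q\lambda$.

*An almost invariant choice.* By amenability there are probability measures $\eta_i$ with $\|s\eta_i-\eta_i\|\to0$ for all $s\in G$. The symmetric measures $\eta_i*\check\eta_i$, where $\check\eta(s)=\eta(s^{-1})$, have the same property. By dominated convergence, one of them, say $\sigma$, satisfies
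$$\|s_i\mu_{k-1}^{*j}*\sigma-\mu_{k-1}^{*j}*\sigma\|\le1/k\qquad(i\le k,\ 0\le j<n).$$
Decomposing $m_\sigma^{*n}$ according to the first step drawn from $\sigma$ gives
$$\|s_im_\sigma^{*n}-m_\sigma^{*n}\|\le(1-q)^n+1/k\qquad(i\le k).\tag{10}$$

*Reducing its entropy.* Let $M=7k^4n^2$. Sample $v_1,\dots,v_M$ independently from $\sigma$, and put
$$\lambda=\frac1{2M}\sum_{j=1}^M\big(\delta_{v_j}+\delta_{v_j^{-1}}\big).$$
For a fixed $\phi:G\to[0,1]$, put $I(\lambda)=\int\phi\,dm_\lambda^{*n}$.

Run two $m_\lambda$-walks of length $n$, independent given the sample. Each step drawn from $\lambda$ picks a uniform index and a uniform sign. The probability that some index is picked twice is at most $2n^2/M$. Replacing repeated picks by fresh samples from $\sigma$ produces two independent $m_\sigma$-walks. Therefore
$$|\mathbb EI(\lambda)-I(\sigma)|\le2n^2/M,\qquad|\mathbb E[I(\lambda)^2]-I(\sigma)^2|\le2n^2/M,$$
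and so $\mathbb E[(I(\lambda)-I(\sigma))^2]\le6n^2/M$.

Apply this to the $k^2$ functions $\phi(g)=\phi_l(\iota(s_ig))$ with $i,l\le k$. By Chebyshev's inequality, the probability that one of them has $|I(\lambda)-I(\sigma)|>1/k$ is at most $6k^4n^2/M<1$. Choose a sample for which none does, and let $\lambda_k$ be the resulting measure. Then $\mu_k=m_{\lambda_k}$.

*Conclusion.* The measure $\mu$ is symmetric and fully supported. Since $H(\lambda_k)\le\log(14k^4n_k^2)=O(k^2)$ for $k\ge1$,
$$H(\mu)\le\sum_kp_k\big(H(\lambda_k)-\log p_k\big)<\infty .$$
Also $\|\mu^{*n_k}-\mu_k^{*n_k}\|\le n_k(1-P_k)$. Together with (10) and the choice of $\lambda_k$, this gives, for $i,l\le k$,
$$\big|\mathbb E\phi_l(\iota(s_iw_{n_k}))-\mathbb E\phi_l(\iota(w_{n_k}))\big|\le(1-p_k)^{n_k}+\frac3k+2n_k(1-P_k).$$
By (9), the right side tends to $0$. So if the limit laws exist, they give the same integral to every $\phi_l$, and hence coincide. ∎
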